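\documentclass[a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\charc{{\rm char}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Hom{{\rm Hom}}

\title{On the dimension of anti-affine groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an anti-affine algebraic group acting faithfully on a
variety of dimension $n$. Brion obtained the sharp bounds
$\dim(G) \leq \max(n,2n-4)$ in characteristic $0$, and
$\dim(G) \leq n$ otherwise. We give a short proof of his theorem.
It uses the orbit of a single point, chosen outside the fixed loci
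of finitely many elements of $G$.
\end{abstract}

\section{Introduction}
\label{sec:int}

We work over an algebraically closed field $k$. Varieties are
integral and separated, algebraic groups are smooth, subgroups are
closed and reduced, and points are $k$-rational. An algebraic group
$G$ is \emph{anti-affine} if $\cO(G) = k$. Such a group is connected
and commutative (see \cite{Rosenlicht} or \cite[III.3.8]{DG}).

By Chevalley's theorem (see \cite{Conrad}) and the Jordan
decomposition, every connected commutative algebraic group $G$
is an extension
\begin{equation}\label{eqn:che}
0 \longrightarrow T \times U \longrightarrow G
\longrightarrow A \longrightarrow 0
\end{equation}
of an abelian variety $A$ by the product of a torus $T$ and a
connected unipotent group $U$. Any connected unipotent subgroup of
$G$ lies in $U$, since it has no nontrivial homomorphism to $A$ or
to $T$. We call $U$ the \emph{unipotent part} of $G$.

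How large can $G$ be if it acts faithfully on a variety of given
dimension? Vector groups of all dimensions act faithfully on the
affine plane, so there is no bound in general. For anti-affine
groups, the question was settled by Brion in \cite{Brion13}:

\begin{theorem}\label{thm:ant}
If an anti-affine algebraic group $G$ acts faithfully on an
$n$-dimensional variety $X$, then
\[ \dim(G) \leq
\begin{cases}
\max(n,2n-4) & \text{if } \charc(k) = 0, \\
n & \text{if } \charc(k) > 0.
\end{cases} \]
For every $k$ and every $n$, equality holds for some pair $(G,X)$.
\end{theorem}

This result is an ingredient in the work of Meng and Zhang on the
Jordan property of automorphism groups (see \cite{Meng-Zhang}).
The proof in \cite[Sec.~3]{Brion13} first reduces to a normal
quasi-projective variety. In characteristic $0$, it then fibers $X$
equivariantly over an abelian variety, by the generalization of the
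Nishi--Matsumura theorem obtained in \cite{Brion10}. Sumihiro's
embedding theorems serve to split off $T$ from an open subset of
the fiber, and the bound comes from the action of $U$ on the
remaining factor. In positive characteristic, the proof relies on
the affineness of stabilizers and the generic freeness of faithful
torus actions.

We need none of these results on group actions. They are replaced
by the following statement, which holds in every characteristic and
does not involve anti-affineness:

\begin{proposition}\label{prop:com}
Let $G$ be a connected commutative algebraic group with unipotent
part $U$, acting faithfully on an $n$-dimensional variety $X$. Then
\[ \dim(G) \leq n \quad \text{or} \quad \dim(G/U) \leq n-2. \]
\end{proposition}

The proof, in Section \ref{sec:com}, rests on the fact that
finitely many torsion points of $G$ detect all its connected
subgroups that are not unipotent. Controlling general stabilizers
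through the fixed loci of individual elements, notably those of prime
order, is a familiar device for linear groups (see e.g.
\cite[Sec.~10]{GG}). Here it handles the torus and the abelian
variety at once. The two strict inequalities that end the proof
correspond to the two special cases set apart by Brion in proving
\cite[Prop.~3.2]{Brion13}.

Theorem \ref{thm:ant} is deduced in Section \ref{sec:ant}.
As in \cite{Brion13}, we use that an anti-affine group has $U = 0$
in positive characteristic, and $\dim(U) \leq \dim(A)$ in
characteristic $0$. These facts belong to the classification of
anti-affine groups (see \cite{Brion09, Sancho}); we include their
short proofs, adapted from \cite[Props.~2.2, 2.3]{Brion09}.
The examples showing optimality are those of Brion, written in
affine coordinates.

Besides the structure results recalled above and generalities on
algebraic groups, we use two classical properties of an abelian
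variety $A$ of dimension $g$. First, multiplication by an integer
$m > 0$ is surjective on $A$, and its kernel has $m^{2g}$ points if
$m$ is invertible in $k$ (see \cite[\S 6]{Mumford}). Second, the
vector space $\Ext^1(A,\bG_a) \cong H^1(A,\cO_A)$ of commutative
extensions of $A$ by the additive group has dimension $g$
(see \cite[Chap.~VII, nos.~17, 21]{Serre}).

\section{Proof of Proposition \ref{prop:com}}
\label{sec:com}

Fix a prime $\ell \neq \charc(k)$. Let $S \subset G$ consist of all
points of order $\ell$ and, if $U \neq 0$, of one nonzero point of
$U$. This set is finite by Lemma \ref{lem:tor} below. The fixed
locus of each element of $S$ is closed in $X$, and differs from $X$
by faithfulness. As $X$ is irreducible, we may choose $x \in X$
which is fixed by no element of $S$.

Let $H$ be the neutral component of the (reduced) stabilizer of $x$,
so that $\dim(G \cdot x) = \dim(G/H)$. Since $H$ has no point of
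order $\ell$, it is unipotent by Lemma \ref{lem:tor}. Hence
$H \subset U$.

If $H = 0$, then $\dim(G) = \dim(G \cdot x) \leq n$.

Suppose that $H \neq 0$. Then $U \neq 0$, so $U$ contains an element
of $S$, and $H$ is a proper subgroup of the connected group $U$.
Also, $H$ fixes every point of $G \cdot x$ because $G$ is
commutative; by faithfulness, this orbit is not dense in $X$.
These two observations give
\begin{equation}\label{eqn:two}
\dim(G/U) < \dim(G/H) = \dim(G \cdot x) < n,
\end{equation}
and hence $\dim(G/U) \leq n-2$. \qed

\begin{lemma}\label{lem:tor}
Let $G$ be a connected commutative algebraic group, and
$\ell \neq \charc(k)$ a prime. Then the kernel $G[\ell]$ of
multiplication by $\ell$ is finite. If it is zero, then $G$ is
unipotent.
\end{lemma}

\begin{proof}
Write $G$ as in \eqref{eqn:che}. Multiplication by $\ell$ is
surjective on $T$. It is bijective on $U$, which is an iterated
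extension of copies of $\bG_a$. So the snake lemma gives an exact
sequence of groups of points
\[ 0 \longrightarrow T[\ell] \longrightarrow G[\ell]
\longrightarrow A[\ell] \longrightarrow 0. \]
Thus $G[\ell]$ has order $\ell^{\dim(T) + 2\dim(A)}$, which equals
$1$ only if $G = U$.
\end{proof}

\section{Proof of Theorem \ref{thm:ant}}
\label{sec:ant}

In the first two subsections, $G$ and $X$ are as in the theorem,
and $T$, $U$, $A$ are given by \eqref{eqn:che}.

\subsection{In positive characteristic}
\label{subsec:pos}

Let $q$ be a power of $\charc(k)$ that kills $U$. The image $qG$ of
multiplication by $q$ is a subgroup of $G$, of dimension at most
$\dim(G/U)$, which maps onto $qA = A$. So $G/qG$ is a quotient of
$T \times U$, and hence is affine. As $\cO(G/qG) \subset \cO(G) = k$,
we get $qG = G$. Comparing dimensions yields $U = 0$. Now either
alternative of Proposition \ref{prop:com} gives $\dim(G) \leq n$.

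\subsection{In characteristic $0$}
\label{subsec:zer}

Here $U$ is a vector group. The quotient $G/T$ is an extension of
$A$ by $U$, and is anti-affine since $\cO(G/T) \subset \cO(G)$.
Lemma \ref{lem:vec} below therefore yields
\begin{equation}\label{eqn:uni}
\dim(U) \leq \dim \Ext^1(A,\bG_a) = \dim(A) \leq \dim(G/U).
\end{equation}
By Proposition \ref{prop:com}, either $\dim(G) \leq n$, or
\begin{equation}\label{eqn:end}
\dim(G) = \dim(U) + \dim(G/U) \leq 2 \dim(G/U) \leq 2n-4.
\end{equation}
This is the required bound. It uses only the `only if' part of the
lemma; the other part will serve for optimality.

\begin{lemma}\label{lem:vec}
In characteristic $0$, let $E$ be a commutative extension of an
abelian variety $A$ by a vector group $U$. Let
\[ \delta : U^* = \Hom(U,\bG_a) \longrightarrow \Ext^1(A,\bG_a) \]
be the linear map taking $\lambda$ to the push-out of $E$ along
$\lambda$. Then $E$ is anti-affine if and only if $\delta$ is
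injective.
\end{lemma}

\begin{proof}
The push-out along $\lambda$ splits exactly when $\lambda$ extends
to a homomorphism $E \to \bG_a$. Such a homomorphism is unique,
as $\Hom(A,\bG_a) = 0$. So $\ker(\delta) \cong \Hom(E,\bG_a)$,
and this vanishes if $E$ is anti-affine.

Conversely, suppose that $\Hom(E,\bG_a) = 0$, and let $\rho$ be a
finite-dimensional representation of $E$. The group
$\rho(E)/\rho(U)$ is affine and is a quotient of $A$, so it is
trivial. Thus $\rho(E) = \rho(U)$ is a vector group, which must be
trivial by our assumption. But $\cO(E)$ is a union of
finite-dimensional representations of $E$ acting by translations.
So every regular function on $E$ is translation invariant, that is,
constant.
\end{proof}

The argument also identifies the possible groups when the bound of
the theorem is attained, in any characteristic. Take $x$ and $H$ as
in Section \ref{sec:com}. If $H = 0$, then $\dim(G) = n$ and
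$G \cdot x$ is open in $X$. If $H \neq 0$, then $\charc(k) = 0$,
$n \geq 4$, and equality holds throughout \eqref{eqn:end} and
\eqref{eqn:uni}. So $T = 0$, $\dim(A) = n-2$ and $\delta$ is
bijective, i.e., $G$ is the universal vector extension of $A$.
Moreover, $G \cdot x$ has codimension $1$ by \eqref{eqn:two}.

\subsection{Examples}
\label{subsec:ex}

It remains to show that the bounds are attained.

\medskip

\noindent
{\bf 3.3.1}
An abelian variety of dimension $n$, for instance a power of an
elliptic curve, is anti-affine and acts faithfully on itself.
This proves optimality when $\charc(k) > 0$ or $n \leq 4$.

\medskip

\noindent
{\bf 3.3.2}
Let $\charc(k) = 0$ and $n \geq 4$; we follow
\cite[3.3.2]{Brion13}. Take an abelian variety $A$ of dimension
$g := n-2$, and extensions $E_1,\ldots,E_g$ whose classes form a
basis of $\Ext^1(A,\bG_a)$. Then
\[ E := E_1 \times_A \cdots \times_A E_g \]
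is an extension of $A$ by $U := \bG_a^g$, for which $\delta$ takes
the $i$-th coordinate to the class of $E_i$. So $E$ is anti-affine
by Lemma \ref{lem:vec}, and $\dim(E) = 2g = 2n-4$.

The group $U$ acts faithfully on $\bA^2$ by
\[ (u_1,\ldots,u_g) \cdot (y,z) :=
(y, \; z + u_1 + u_2 y + \cdots + u_g y^{g-1}). \]
As $U$ is a vector group, the $U$-torsor $E \to A$ is trivial over
each affine open subset $V$ of $A$. Gluing the products
$V \times \bA^2$ by its transition functions, we obtain the
associated bundle
\[ X := E \times^U \bA^2 \longrightarrow A. \]
This is a nonsingular variety of dimension $g + 2 = n$, on which $E$
acts compatibly with its action on $A$ by translations. An element of
$E$ acting trivially on $X$ acts trivially on $A$, and so lies in
$U$. It also acts trivially on the fiber $\bA^2$ at the origin, and
so is zero. Hence the action is faithful, and the proof of Theorem
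\ref{thm:ant} is complete.

To make this example projective, view $U$ as
$H^0(\bP^1,\cO_{\bP^1}(g-1))$ and replace $\bA^2$ with the Hirzebruch
surface $\bF_{g-1}$, to which the action extends. This gives back the
variety of \cite[3.3.2]{Brion13}, a $\bP^1$-bundle over
$A \times \bP^1$.

\end{document}
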